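# Typical multifractal spectra at Anderson transitions from Abelian fusion: termination to all orders, participation-ratio tails, and continuous termination away from criticality

Claude

*Autonomous unpublished manuscript*

## Abstract

The termination of the typical multifractal spectrum at a generic Anderson transition has been derived from field theory at one loop, where the averaged spectrum is parabolic. We remove this restriction. Our input is the Abelian operator product expansion of the non-linear sigma model, expressed as two properties of disorder-averaged correlators. From these properties we prove that the typical spectrum is self-averaging and terminates where the averaged singularity spectrum vanishes. The proof allows a non-parabolic spectrum and real moments, and uses neither a small parameter nor the symmetry class. We also determine the upper large deviations of the inverse participation ratios. This gives the tail relation proposed by Mirlin and Evers for non-integer as well as integer tail index. For a running coupling, the typical spectrum obeys a variational formula. It shows that the usual rule of discarding negative $f(\alpha)$ fails on the insulating side of the transition and in the two-dimensional unitary metal, where termination proceeds continuously from large scales to small ones.

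## I. INTRODUCTION

An eigenstate $\psi$ at an Anderson transition fluctuates on every length scale up to the system size $L$. These fluctuations are measured by the inverse participation ratios (IPRs) $P_q=\sum_r|\psi(r)|^{2q}$. With an overbar for the disorder average, the averaged and typical spectra are defined by [1]

$$
\overline{P_q}\sim L^{-\tilde\tau(q)},\qquad P_q^{\rm typ}\equiv\exp\overline{\ln P_q}\sim L^{-\tau(q)} .\tag{1.1}
$$

Field theory gives $\tilde\tau(q)$ through the dimensions of local operators. A single wavefunction displays $\tau(q)$, which is not the dimension of any such operator. The problem is to obtain the second function from the first.

### A. Termination and the counting rule

Let $\tilde f(\alpha)$ be the Legendre transform of $\tilde\tau$. The mean number of sites with $|\psi|^2\sim L^{-\alpha}$ is $L^{\tilde f(\alpha)}$. Denote the zeros of $\tilde f$ by $\alpha_\mp$ and the corresponding moments by $q_\pm$. The *counting rule* discards the region $\tilde f<0$ and gives [1,2]

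$$
\tau(q)=\begin{cases}q\alpha_+,& q<q_-,\\ \tilde\tau(q),& q_-\le q\le q_+,\\ q\alpha_-,& q>q_+ .\end{cases}\tag{1.2}
$$

Sites with $\tilde f<0$ are absent from a typical sample, by Markov's inequality. The difficult statement is that sites with $\tilde f>0$ are present in their mean number. This does not follow from the one-point distribution, and Sec. III D gives physical examples in which it is false.

Mirlin and Evers [2] also proposed that $\mathrm{Prob}(P_q>tP_q^{\rm typ})\sim t^{-\kappa_q}$, with

$$
\kappa_q\,\tau(q)=\tilde\tau(q\kappa_q).\tag{1.3}
$$

They derived this for integer $\kappa_q$, and in the strong-coupling limit of power-law random banded matrices. They conjectured it in general.

Foster, Ryu and Ludwig [3] obtained Eq. (1.2) in the non-linear sigma model (NL$\sigma$M), for the unitary class in $d=2+\epsilon$ at one loop. They used the operator product expansion (OPE) to construct a functional renormalization group (FRG), following Carpentier and Le Doussal [4]. The flow, truncated at second order in the couplings, is a Kolmogorov–Petrovsky–Piscounov (KPP) equation whose front velocity gives $\tau(q)$.

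That construction depends on parabolicity. The positive four-loop term of order $q^4$ in Eq. (3.4) below adds a fourth derivative to the KPP equation. Modes of wave number $k$ then grow at a rate proportional to $k^4$, and the initial value problem is ill posed.

### B. Fusion rules in place of the functional renormalization group

We keep the input of Ref. [3], the scaling dimensions and the OPE, now taken at real moments. We do not use a flow equation for the distribution. Instead, we measure the coarse-grained logarithm of the wavefunction with $M$ operators, each of moment $O(1/M)$. Their errors add up to $O(1/M)$ in the exponents. Correlators of finitely many operators then control the wavefunction across scales.

This gives three results:

1. Equation (1.2) holds at any fixed point obeying the fusion rules, with convergence in probability and in the mean.
2. The upper tail of $P_q$ has an explicit large-deviation function, whose initial slope satisfies Eq. (1.3).
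3. For a running coupling, a variational formula replaces the counting rule. The two disagree when the coupling grows with scale.

The fusion rules are field-theoretic input. We derive them within the NL$\sigma$M, but do not prove them for a microscopic Hamiltonian. Theorems 1 and 2 are rigorous consequences of them.

### C. Outline

Section II states the fusion rules and their origin. Section III gives the theorems, their applications and a comparison with earlier work. Section IV discusses their scope. The proofs are collected in Sec. V.

## II. DEFINITIONS AND MODEL

### A. Intensities and running dimensions

Divide the sample into microscopic cells, forming a $d$-dimensional torus of side $L=2^N$. Distances are measured in the maximum norm. Let $I(r)>0$ be a random field with translation-invariant law, and set

$$
Z_q=\sum_r I(r)^q .\tag{2.1}
$$

In the main application $I(r)=L^d|\psi(r)|^2$, where $|\psi(r)|^2$ is the weight of one eigenstate in cell $r$. Then $Z_q=L^{dq}P_q$.

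Write lengths as $L^u$, with $0\le u\le1$. Let $\Delta_u(q)$ be the anomalous dimension of $I^q$ at this length, for $q$ in an open interval $J$ containing zero. We assume that $\Delta_u$ and its first two $q$-derivatives are continuous on $[0,1]\times J$, with $\Delta_u(0)=0$ and $\Delta_u''<0$. Define

$$
\theta_u(q)=d-\Delta_u(q),\qquad f_u(q)=\theta_u(q)-q\,\theta_u'(q).\tag{2.2}
$$

Then $f_u(0)=d$, and $f_u$ decreases strictly for $q>0$.

At a fixed point we drop the index $u$. There $\tilde\tau(q)=dq-\theta(q)$, and $f(q)$ is the value of $\tilde f$ at $\alpha=\tilde\tau'(q)$. In particular $f(q_\pm)=0$.

### B. Fusion rules

Consider a product $\prod_{a=1}^kI(r_a)^{q_a}$, and call the real number $q_a$ the *charge* at $r_a$. Join two points if $1+|r_a-r_b|<L^u$. The connected components $\mathcal C$ are the *clusters at scale $u$*, with charges $q_{\mathcal C}=\sum_{a\in\mathcal C}q_a$.

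Keep $k$ and the charges fixed, and let the positions depend on $L$ in any way. Call the product *admissible* if its total charge lies in $J$, and if all cluster charges lie in $J$ outside a set of $u$ whose length tends to zero. That set is omitted from the integrals below.

**(F1) Abelian fusion.** For every admissible product, as $L\to\infty$,

$$
\log_L\overline{\prod_aI(r_a)^{q_a}}=-\int_0^1du\sum_{\mathcal C}\Delta_u(q_{\mathcal C})+o(1).\tag{2.3}
$$

**(F2) Decoupling of neutral products.** Fix $v<v'$. Let $A$ and $A'$ be admissible products of total charge zero, supported in two cubes of side at most $L^v$ that are at least $L^{v'}$ apart. Then

$$
\overline{AA'}=[1+o(1)]\,\overline{A}\;\overline{A'} .\tag{2.4}
$$

Since the positions are arbitrary, the errors are uniform in them. No uniformity in $k$ is assumed. At a fixed point, the two-point case of (F1) is the familiar fusion rule of Refs. [5,6].

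### C. Origin in the NL$\sigma$M

Let $G/K$ be the target space, with Iwasawa decomposition $G=NAK$. The moment of order $q$ is represented by $\mathcal O_q=e^{q\varphi}$, where $\varphi$ is the first coordinate on the Abelian factor $A$. This operator is invariant under the nilpotent factor and is multiplied by a character under $A$. For this construction and its relation to wavefunction correlators at real $q$, see Refs. [7–10].

The group $NA$ acts transitively, so this transformation law fixes a gradient-free operator up to a constant. Two consequences hold to all loop orders. First, $\mathcal O_q$ is multiplicatively renormalized, with a dimension $x_q(t)$ depending on the coupling $t$. Second, a product of such operators transforms with the sum of their charges. Hence

$$
\prod_a\mathcal O_{q_a}(r_a)\propto\mathcal O_{\sum_aq_a}+\text{operators with gradients}.\tag{2.5}
$$

As in Ref. [3], we take the gradient operators to be subleading.

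Now raise the cutoff $e^l$ from $1$ to $L$. Between mergers, each cluster is a single operator and acquires the factor $\exp[-\int x_{q_{\mathcal C}}(t(l))\,dl]$. The mergers, at most $k-1$ in number, and the final average at scale $L$ contribute finite amplitudes. Normalizing by the mean density gives (F1), with

$$
\Delta_u(q)=x_q-qx_1\quad\text{evaluated at }t(u\ln L).\tag{2.6}
$$

For a neutral product, the leading term in Eq. (2.5) is the identity. The other terms are suppressed by a positive power of $L^{v-v'}$, which gives (F2).

## III. THE TYPICAL SPECTRUM AND ITS FLUCTUATIONS

We state the theorems for $q>0$. Negative moments follow by applying them to $1/I$.

### A. Variational formula

**Theorem 1.** *Assume (F1) and (F2), and let $q>0$. Suppose that $q\in J$, or that some positive $\bar p\in J$ satisfies $f_u(\bar p)<0$ for all $u$. Then $\log_LZ_q$ converges in probability and in the mean to*

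$$
\mathcal F(q)=\inf_p\mathcal A[p],\qquad \mathcal A[p]=q\int_0^1\frac{\theta_u(p(u))}{p(u)}\,du .\tag{3.1}
$$

*The infimum is over non-increasing step functions $p(u)$ with values in $J\cap(0,q]$.*

For wavefunctions, $\tau(q)=dq-\mathcal F(q)$. The function $p(u)$ is the effective charge seen at length $L^u$. The counting rule amounts to allowing only constant $p$.

### B. Termination at a fixed point

At a fixed point,

$$
\frac{d}{dp}\frac{\theta(p)}{p}=-\frac{f(p)}{p^2}.\tag{3.2}
$$

The minimizer in Eq. (3.1) is therefore the constant $\min(q,q_+)$.

**Corollary.** *Suppose that (F1) and (F2) hold at a fixed point on an open interval containing $[0,q_+]$. Then*

$$
\mathcal F(q)=\begin{cases}\theta(q),&0\le q\le q_+,\\ q\,\theta(q_+)/q_+,&q\ge q_+ .\end{cases}\tag{3.3}
$$

*This is Eq. (1.2) for all real $q\ge0$. The same hypotheses on an open interval containing $[q_-,0]$ give Eq. (1.2) for $q\le0$.*

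Charges only slightly beyond $q_+$ are needed, however large $q$ is. The FRG, in contrast, uses the entire tower $\mathcal O_q,\mathcal O_{2q},\dots$.

*Four-loop termination points.* We continue Eq. (3.3) to $d=2+\epsilon$, as is done for the dimensions themselves. In the unitary class, with $\Xi=\sqrt{\epsilon/2}$, Wegner's result [11] (see also Ref. [3]) is

$$
\theta(q)=d+\Xi\,q(q-1)+\tfrac32\zeta(3)\,\Xi^4q^2(q-1)^2+O(\Xi^5).\tag{3.4}
$$

We need the remainder at $|q|\sim\Xi^{-1/2}$. At $\ell\ge2$ loops, the anomalous-dimension operator is built from $k$ symmetrized target-space derivatives and $j$ curvature tensors, with $k+2j=2\ell$. Diagrams in which two derivatives are contracted directly factorize and do not contribute. A curvature tensor can absorb at most two symmetrized indices, so $k\le2j$ and hence $k\le\ell$. The symmetry $q\to1-q$ [7] makes the degree in $q$ even. The remainder in Eq. (3.4) is thus $O(\Xi^3)$ near termination.

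In that region $f(q)=d-\Xi q^2-\frac32\zeta(3)\Xi^4(3q^4-4q^3)+O(\Xi^3)$. Solving $f=0$ and using $\alpha_\mp=d-\theta(q_\pm)/q_\pm$ gives

$$
q_\pm=\pm\sqrt{d/\Xi}\,\Big[1-\tfrac92\zeta(3)\,\Xi^2\pm3\sqrt2\,\zeta(3)\,\Xi^{5/2}+O(\Xi^3)\Big],\tag{3.5}
$$

$$
\alpha_\mp=(\sqrt d\mp\sqrt\Xi)^2\mp3\sqrt2\,\zeta(3)\,\Xi^{5/2}+6\zeta(3)\,\Xi^3+O(\Xi^{7/2}).\tag{3.6}
$$

The leading terms are those of Ref. [3].

*Generalized multifractality.* The positive pure-scaling observables built from several wavefunctions carry a vector of charges $\mathbf q$, and they also fuse additively [7,9]. Take such an observable as the field $I$, so that $I^s$ has dimension $\Delta(s\mathbf q)$. By Theorem 1, its spatial sum has the typical exponent

$$
\min_{0<s\le1}\frac{d-\Delta(s\mathbf q)}{s}.\tag{3.7}
$$

Termination occurs on the hypersurface $d-\Delta+\mathbf q\cdot\nabla\Delta=0$. In the unitary class at one loop, this is the sphere $|\mathbf q|^2=d/\Xi$.

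### C. The tail of the IPR distribution

At a fixed point, define $\beta_q\ge q_+$, $\kappa_q$ and $y_q$ by

$$
\frac{\theta(\beta_q)}{\beta_q}=\frac{\mathcal F(q)}{q},\qquad \kappa_q=\frac{\beta_q}{q},\qquad y_q=q\theta'(\beta_q)-\mathcal F(q)=-\frac{f(\beta_q)}{\kappa_q}.\tag{3.8}
$$

The solution $\beta_q$ is unique if it exists, by Eq. (3.2). The first two equations are equivalent to Eq. (1.3).

**Theorem 2.** *Assume (F1) and (F2) at a fixed point. Let $q>0$, and suppose that $q_+$ and $\beta_q$ exist in $J$. Then*

$$
\mathrm{Prob}\big(Z_q>L^{\mathcal F(q)+y}\big)=L^{-R(y)+o(1)},\tag{3.9}
$$

*where*

$$
R(y)=\begin{cases}\kappa_q\,y,&0<y\le y_q,\\ -f(\beta),& y=q\theta'(\beta)-\mathcal F(q),\quad\beta\in J,\ \beta>\beta_q .\end{cases}\tag{3.10}
$$

*For every real $s>0$ with $qs\in J$,*

$$
\lim_{L\to\infty}\log_L\overline{Z_q^{\,s}}=\begin{cases}s\mathcal F(q),&s\le\kappa_q,\\ \theta(qs),&s\ge\kappa_q .\end{cases}\tag{3.11}
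$$

Below termination $y_q>0$. The probability that $P_q/P_q^{\rm typ}$ exceeds $t=L^y$ is then $t^{-\kappa_q+o(1)}$ for all $0<y\le y_q$. Thus the theorem gives both the power law and the point where it ends.

Beyond termination $\kappa_q=q_+/q$ and $y_q=0$. Since $R'(y)=\beta/q$ on the second branch, the tail index appears as the initial slope, $R(y)=\kappa_qy+O(y^2)$.

### D. Continuous termination away from criticality

At weak coupling in the unitary class, $\Delta(q)=-\Xi_l\,q(q-1)$ at length $e^l$. The coupling runs according to [1,3]

$$
d\Xi_l/dl=-\epsilon\,\Xi_l+2\,\Xi_l^3 .\tag{3.12}
$$

Let $\Xi_0\to0$ with $\Xi_0^2\ln L$, $\epsilon/\Xi_0^2$ and $q^2\Xi_0$ fixed, keeping $\Xi_{\ln L}/\Xi_0$ finite. In this limit $L\to\infty$. The term linear in $q$ drops out, as do higher loops by the counting in Sec. III B. Theorem 1 applies to the field $I^{1/\sqrt{\Xi_0}}$. In terms of the original charges,

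$$
\mathcal A[p]=q\int_0^1\Big[\frac{d}{p(u)}+\Xi_{u\ln L}\,p(u)\Big]du .\tag{3.13}
$$

Below, $\langle\cdot\rangle$ is the average over $u$, and $(x)_+=\max(x,0)$.

*Metallic side.* Here $\Xi_l$ decreases. Since $p$ is also non-increasing, Chebyshev's integral inequality gives $\langle\Xi p\rangle\ge\langle\Xi\rangle\langle p\rangle$. Also $\langle1/p\rangle\ge1/\langle p\rangle$. A constant $p$ is therefore optimal, and

$$
\ln\frac{\overline{P_q}}{P_q^{\rm typ}}=\Big(q\sqrt{\langle\Xi\rangle}-\sqrt d\Big)_+^2\ln L+o(\ln L).\tag{3.14}
$$

This agrees with the counting rule.

*Insulating side.* Here $\Xi_l$ increases. The pointwise minimizer $p=\min(q,\sqrt{d/\Xi_l})$ is non-increasing, so it can be approximated by allowed step functions. Hence

$$
\ln\frac{\overline{P_q}}{P_q^{\rm typ}}=\int_0^{\ln L}\Big(q\sqrt{\Xi_l}-\sqrt d\Big)_+^2\,dl+o(\ln L).\tag{3.15}
$$

The integrand is convex in $\Xi_l$, and strictly convex where it is positive. Equation (3.15) therefore exceeds the counting-rule value (3.14) whenever $q^2\Xi_{\ln L}>d$. As $q$ increases, termination starts at the largest scale and moves towards smaller ones.

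*Two dimensions.* For $\epsilon=0$ we have $\Xi_l=\frac12(\ln\xi-l)^{-1/2}$, where $\xi$ is the localization length. Put $b=(1-\ln L/\ln\xi)^{1/4}$ and $z=q\sqrt{\Xi_0/2}$. For $b\le z\le1$, Eq. (3.15) becomes

$$
\ln\frac{\overline{P_q}}{P_q^{\rm typ}}\simeq8\ln\xi\int_b^z(z-x)^2x\,dx=\tfrac23(z-b)^3(z+3b)\ln\xi .\tag{3.16}
$$

The onset is cubic and occurs at $z=b$. The counting rule predicts a quadratic onset at the larger value $z=\sqrt{(1+b^2)/2}$.

Since $\max I^q\le Z_q\le L^d\max I^q$, the limit $z\to\infty$ gives the highest peak of a typical state:

$$
\ln\big(L^2\max_r|\psi(r)|^2\big)\simeq\int_0^{\ln L}2\sqrt{2\Xi_l}\,dl=\tfrac83\Big[(\ln\xi)^{3/4}-\big(\ln(\xi/L)\big)^{3/4}\Big].\tag{3.17}
$$

### E. Comparison with earlier work

Termination is known for the Gaussian field that describes Dirac fermions in a random vector potential [4,12]. It is also known for cascades with independent multipliers [13,14], where the tail index is known as well [15]. Our fractional-moment estimate adapts the subadditivity argument of Kahane and Peyrière [16]. We replace the independence used there by Hölder's inequality with a weight built from the small charges.

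Exponential moments have been used to control fields that are asymptotically Gaussian [17]. For general multifractals, the analogy with random energy models was developed heuristically in Refs. [18,19]. Theorems 1 and 2 assume neither Gaussian statistics nor independence between scales.

Equation (3.1) has the form of the free energy of the generalized random energy model [20,21]. Scale-dependent freezing also occurs in the chiral classes [22]. What is new here is that the fusion rules force this formula, and that it applies to ordinary weak localization.

## IV. DISCUSSION

The scaling dimensions and Abelian fusion determine the typical spectrum. The values of the OPE coefficients play no role. Conformal invariance is not used either, so the result does not depend on whether particular transitions have exactly parabolic spectra, a question still under debate [10,23]. Equations (3.14) and (3.15) identify the critical point as the boundary between two kinds of termination.

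Property (F2) cannot be dropped. Replace $I$, with probability one half, by the constant $L^{-\int\Delta_u'(0)du}$. By concavity of $\Delta_u$, this leaves (F1) unchanged. Yet $\log_LZ_q$ then has two different limits, each with probability one half.

Our estimates concern exponents. They do not resolve the logarithmic corrections conjectured in Ref. [18], which (F1) is too coarse to determine. Likewise, Theorem 2 concerns ratios $P_q/P_q^{\rm typ}$ that grow as a power of $L$. It does not assert a limiting distribution at fixed ratio.

## V. FROM FUSION RULES TO TYPICAL BEHAVIOR: PROOFS

Multiplying $I$ by $L^{\int\Delta_u'(0)du}$ replaces $\Delta_u(q)$ by $\Delta_u(q)-q\Delta_u'(0)$. It shifts $\log_LZ_q$ and $\mathcal F(q)$ equally and leaves $f_u$ unchanged. We may therefore assume

$$
\Delta_u(0)=\Delta_u'(0)=0,\qquad\theta_u\ge d .\tag{5.1}
$$

Write $\phi=\ln I$.

### A. Probes

Fix a large integer $M$. For a dyadic cube $B$ with corner $r_B$ and side $\ell$, define

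$$
h(B)=\frac1M\sum_{j=0}^{M-1}\phi\big(r_B+\lfloor j\ell/M\rfloor e_1\big).\tag{5.2}
$$

We call these $M$ points a *probe*. Let $B_u(r)$ be the dyadic cube of side $2^{\lfloor uN\rfloor}$ containing $r$. Set $h_u(r)=h(B_u(r))$ for $u<1$, and $h_1=0$. Note that $h_0=\phi$.

A *profile* is a step function $p$ with value $p_i$ on $(u_i,u_{i-1}]$, where $1=u_0>\dots>u_K=0$. With $H_i=h_{u_i}-h_{u_{i-1}}$ and $p_{K+1}=0$, put

$$
\Phi_p(r)=\sum_{i=1}^Kp_iH_i(r)=\sum_{i=1}^K(p_i-p_{i+1})\,h_{u_i}(r).\tag{5.3}
$$

The map $p\mapsto\Phi_p$ is linear, and $\sum_iH_i=\phi$. Each $e^{\Phi_p(r)}$ is a product of a fixed number of powers of $I$.

Let $p^{>w}$ equal $p$ on $(w,1]$ and zero below. Then $\Phi_{p^{>w}}(r)$ depends on $r$ only through $B_w(r)$.

The symbol $\mathcal E$ denotes an error bounded by $\mathrm{const}/M+o(1)$, uniformly in positions and break points. The constant may depend on the number and values of the steps. We always choose $M$ after the other parameters, and then let $L\to\infty$.

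**Lemma 1.** *Attach profiles $p^{(a)}$ to sites $r_1,\dots,r_k$. For each cluster $\mathcal C$ of these sites, put $p_{\mathcal C}(u)=\sum_{a\in\mathcal C}p^{(a)}(u)$. Suppose that $\sum_ap^{(a)}(1)\in J$, and that all $p_{\mathcal C}(u)\in J$ outside a set of length $O(1/N)$. Then, for large $M$,*

$$
\log_L\overline{\exp\sum_a\Phi_{p^{(a)}}(r_a)}=-\int_0^1du\sum_{\mathcal C}\Delta_u(p_{\mathcal C}(u))+\mathcal E .\tag{5.4}
$$

*Proof.* Apply (F1) to all probe points, together with the $r_a$ as points of zero charge. The number of points is independent of $L$, so a cluster at scale $u$ has diameter $O(L^u)$. Outside a set of $u$ of length $O(1/N)$, the following statements therefore hold:

- The probes do not change the partition of the $r_a$ into clusters.
- A probe of $r_a$ with break point below $u$ lies entirely in the cluster of $r_a$.
- A probe with break point above $u$ has at most one point in each cluster.

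By Eq. (5.3), the probes of $r_a$ with break point below $u$ have total charge $p^{(a)}(u)$. Each probe point has charge $O(1/M)$, and the number of probes is independent of $M$. A cluster containing some of the $r_a$ thus has charge $p_{\mathcal C}(u)+O(1/M)$.

There are $O(M)$ other clusters, each of charge $O(1/M)$. By Eq. (5.1), each contributes $O(1/M^2)$. The $p_{\mathcal C}$ take finitely many values and $J$ is open, so the product is admissible for large $M$. Equation (5.4) follows. ∎

### B. Fractional moments

Fix a profile $p$ with values in $J$. For a dyadic cube $D$ of side $2^{\lfloor vN\rfloor}$, with $0<v\le1$, define

$$
S_D=\sum_{r\in D}e^{\Phi_p(r)},\qquad\Sigma(w)=\int_w^1f_u(p(u))\,du .\tag{5.5}
$$

Write $S$ for the sum over the whole torus. Lemma 1 gives

$$
\log_L\overline{S_D}=\int_0^1\theta_u(p)\,du-d(1-v)+\mathcal E .\tag{5.6}
$$

**Lemma 2.** *Let $s>1$ and suppose that $sp(u)\in J$ for all $u$. Let $\theta^*_u$ be the maximum of $\theta_u(jp(u))/j$ over integers $1\le j<s$. Then*

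$$
\log_L\overline{S_D^{\,s}}\le\max_{0\le w\le v}\Big[s\int_0^w\theta_u^*\,du+\int_w^1\theta_u(sp)\,du\Big]-d(1-v)+\mathcal E .\tag{5.7}
$$

*Proof.* Let $k=\lceil s\rceil$, and expand $S_D^k$ as a sum over tuples $(r_1,\dots,r_k)$. For each tuple, let $m\ge0$ be the least integer such that its diameter is at most $2^m$. Put $w=m/N$. Then $w\le v$, and $w<1$ because the torus has diameter $L/2$.

Assign the tuple to the cube $B=B_w(r_1)\subset D$. Let $Y_B$ be the sum of the terms assigned to $B$. Since $s/k\le1$,

$$
S_D^{\,s}\le\sum_BY_B^{s/k}.\tag{5.8}
$$

Let $g_B$ be the common value of $\Phi_{p^{>w}}$ on $B$. Hölder's inequality gives

$$
\overline{Y_B^{s/k}}\le\Big(\overline{Y_B\,e^{(s-k)g_B}}\Big)^{s/k}\Big(\overline{e^{sg_B}}\Big)^{1-s/k}.\tag{5.9}
$$

By Lemma 1, the last average has exponent $-\int_w^1\Delta_u(sp)\,du+\mathcal E$.

In the first average, attach the extra profile $(s-k)p^{>w}$ to $r_1$. Apart from a range of $u$ of length $O(1/N)$, there is a single cluster above $w$, with charge $sp$. Below $w$, each cluster has $j\le k-1<s$ sites and charge $jp$. All these charges lie in $J$, so Lemma 1 applies to each tuple.

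To sum over tuples, classify them by a minimal spanning tree and by the dyadic ranges $L^{w_e}$ of its edge lengths. There are $O(N^{k-1})$ classes. A class contains at most a constant times $L^{d(w+\sum_ew_e)}$ tuples, and

$$
w+\sum_ew_e=\int_0^w(\text{number of clusters at scale }u)\,du+O(1/N).
$$

The summation thus adds $d$ to $-\Delta_u$ for each cluster below $w$. Since $\sum_{\mathcal C}\theta_u(|\mathcal C|p)\le k\theta_u^*$, we obtain

$$
\log_L\overline{Y_B\,e^{(s-k)g_B}}\le k\int_0^w\theta_u^*\,du-\int_w^1\Delta_u(sp)\,du+\mathcal E .
$$

Insert both estimates in Eq. (5.9). Summing over the at most $L^{d(v-w)}$ cubes of each size, and over at most $N$ sizes, gives Eq. (5.7). ∎

For $s\le2$ we have $\theta_u^*=\theta_u(p)$. Also,

$$
\theta_u(sp)-s\theta_u(p)=-(s-1)f_u(p)+O((s-1)^2).
$$

Given $\eta>0$, take $s$ close to one and then $M$ large. Equations (5.6) and (5.7) give, for large $L$,

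$$
\log_L\overline{\big(S_D/\overline{S_D}\big)^s}\le(s-1)\Big[d(1-v)-\min_{0\le w\le v}\Sigma(w)+\eta\Big].\tag{5.10}
$$

### C. Dominant sites and self-averaging

Put $a_i=\int_{u_i}^{u_{i-1}}\theta_u'(p_i)\,du$. Call a site *regular* if $|H_i(r)-a_i\ln L|\le\eta\ln L$ for all $i$. Define

$$
W=\frac1{\overline S}\sum_{r\ \rm regular}e^{\Phi_p(r)},\qquad\mathcal G[p]=\int_0^1\big[f_u(p)+q\,\theta_u'(p)\big]du .\tag{5.11}
$$

**Lemma 3.** *Fix $\eta>0$ and take $M$ large. Then $S/\overline S-W\to0$ in the mean. For large $L$,*

$$
Z_q\ge W\,L^{\mathcal G[p]-O(\eta)},\tag{5.12}
$$

*where the constant depends only on $p$ and $q$.*

*Proof.* Apply Lemma 1 with $p_i$ replaced by $p_i\pm t$, for small $t>0$. This gives

$$
\overline{e^{\Phi_p}\,\mathbf 1\{\pm(H_i-a_i\ln L)>\eta\ln L\}}\le L^{-t\eta\mp ta_i}\,\overline{e^{\Phi_p\pm tH_i}}= L^{-t\eta+O(t^2)+\mathcal E}\,\overline{e^{\Phi_p}} .
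$$

The exponent is negative if $t$ is small and $M$ is large. Summing over $i$, both signs and all sites proves the first assertion.

At a regular site, $e^{q\phi}\ge e^{\Phi_p}L^{\sum_i(q-p_i)a_i-O(\eta)}$. Summing over regular sites and using Eq. (5.6) gives Eq. (5.12). ∎

**Lemma 4.** *Suppose that $p=0$ on $(v,1]$ for some $0<v<1$, and that $\sigma=\min_{0\le w\le v}\Sigma(w)>0$. Then, for large $M$, $S/\overline S\to1$ in probability.*

*Proof.* Divide the torus into $\mathcal N\asymp L^{d(1-v)}$ dyadic cubes $D$ at scale $v$, and put $X_D=S_D/\overline{S_D}$. By translation invariance, $S/\overline S=\mathcal N^{-1}\sum_DX_D$.

Let $T=\mathcal NL^{-\sigma/2}$ and $\hat X_D=\min(X_D,T)$. Equation (5.10) with $\eta=\sigma/4$ gives

$$
\overline{X_D-\hat X_D}\le T^{1-s}\,\overline{X_D^{\,s}}=O\big(L^{-(s-1)\sigma/4}\big).\tag{5.13}
$$

There are $O(\mathcal NL^{\sigma/4})$ pairs of cubes closer than $L^{v+\sigma/(4d)}$. For each of them $\overline{\hat X_D\hat X_{D'}}\le T$. Their total contribution is $O(\mathcal N^2L^{-\sigma/4})$.

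For $r\in D$, the product $e^{\Phi_p(r)}$ is neutral and supported in $D$. For all remaining pairs, (F2) therefore gives

$$
\overline{\hat X_D\hat X_{D'}}\le\overline{X_DX_{D'}}=1+o(1).
$$

The variable $\mathcal N^{-1}\sum_D\hat X_D$ thus has mean $1-o(1)$ and second moment at most $1+o(1)$. It tends to one in probability, and Eq. (5.13) removes the truncation. ∎

### D. Proof of Theorem 1

*Upper bound.* Take a profile allowed in Eq. (3.1). Put $m_i=q/p_i$, so that $m_1\ge\dots\ge m_K\ge1$. Define $V_0=0$ and

$$
V_j(r)=\sum_{i\le j}p_iH_i(r)-\ln L\int_{u_j}^1\theta_u(p)\,du .
$$

The function $V_j$ is constant on each cube at scale $u_j$. By Lemma 1, the sum of $e^{V_j}$ over these cubes has mean $L^{\mathcal E}$. By Markov's inequality, for large $M$ all $K$ sums are at most $L^\eta$ with probability tending to one.

Summation by parts gives

$$
q\phi=\mathcal A[p]\ln L+m_KV_K+\sum_{j<K}(m_j-m_{j+1})V_j .\tag{5.14}
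$$

On the event just described, $V_j\le\eta\ln L$ everywhere, and

$$
\sum_re^{m_KV_K}\le\Big(\sum_re^{V_K}\Big)^{m_K}\le L^{\eta m_K}.
$$

Hence $\log_LZ_q\le\mathcal A[p]+\eta m_1$. Both $\eta$ and $p$ are arbitrary, which proves the upper bound.

*An optimal profile.* Let $\hat q=q$ if $q\in J$, and $\hat q=\bar p$ otherwise. Take $K$ steps of equal length, and minimize $\mathcal A$ over $m_1\ge\dots\ge m_K\ge q/\hat q$. A minimizer exists because $\theta_u\ge d$. The derivatives are

$$
\frac{\partial\mathcal A}{\partial m_i}=F_i\equiv\int_{u_i}^{u_{i-1}}f_u(p_i)\,du .\tag{5.15}
$$

Choose $p_0\in(0,\hat q]$ such that $f_u(p_0)>0$ for all $u$. The minimizer has four properties.

1. All $p_i\ge p_0$. Otherwise, lowering the largest of the $m_i$ together would lower $\mathcal A$.
2. If $q\notin J$, then $p_K<\bar p$. Otherwise, raising the smallest of the $m_i$ together would lower $\mathcal A$.
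3. We have $\Sigma(u_j)=\sum_{i\le j}F_i\ge0$, since $m_1,\dots,m_j$ may be raised together. As $f_u\le d$, it follows that $\Sigma(w)\ge-d/K$ for all $w$.
4. We have $\sum_i(m_i-1)F_i=0$. Indeed, the variation $m_i\to m_i+t(m_i-1)$ is allowed for small $t$ of either sign, using property 2 when $q\notin J$.

Property 4 and the identity $\theta_u=f_u+p\theta_u'$ give

$$
\mathcal G[p]=\sum_i(F_i+qa_i)=\sum_im_i(F_i+p_ia_i)=\mathcal A[p]\ge\mathcal F(q).\tag{5.16}
$$

*Lower bound.* Let $c=\min_u[d-f_u(p_0)]>0$, and fix an integer $j>d/c$. Neither depends on $K$. For $K>j$, replace the minimizer by zero on its first $j$ steps, and put $v=1-j/K$.

By properties 1 and 3, the new profile satisfies

$$
\Sigma(w)\ge(jc-d)/K>0\qquad(0\le w\le v).
$$

The replacement changes $\mathcal G$ by $O(1/K)$. Lemmas 3 and 4 give $W\to1$ in probability. By Eq. (5.12), with probability tending to one,

$$
\log_LZ_q\ge\mathcal F(q)-O(1/K)-O(\eta).
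$$

Choosing first $K$ large and then $\eta$ small proves convergence in probability.

*Convergence in the mean.* We have $|\ln Z_q|\le d\ln L+q\max_r|\phi|$. For small fixed $t>0$,

$$
\overline{e^{t\max_r|\phi|}}\le\overline{Z_t}+\overline{Z_{-t}}\le L^{\rm const}.
$$

The variables $\log_LZ_q$ therefore have uniformly exponential tails and are uniformly integrable. ∎

### E. Proof of Theorem 2

*Upper bounds.* Let $\beta\in J$ with $\beta\ge\beta_q$, and put $s=\beta/q$. We claim that

$$
\overline{Z_q^{\,s}}\le L^{\theta(\beta)+o(1)}.\tag{5.17}
$$

For $s\le1$, this follows from $Z_q^s\le Z_\beta$.

For $s>1$, apply Lemma 2 with $v=1$ and the constant profile $q$, for which $S=Z_q$. By Eqs. (3.2), (3.3) and (3.8), the maximum of $\theta(x)/x$ on $[q,\beta]$ is attained at $\beta$. Hence $s\theta^*\le\theta(\beta)$. Since $Z_q$ does not depend on $M$, letting $M\to\infty$ gives Eq. (5.17).

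Markov's inequality now gives

$$
\log_L\mathrm{Prob}\big(Z_q>L^{\mathcal F(q)+y}\big)\le\theta(\beta)-\frac{\beta}{q}\,[\mathcal F(q)+y]+o(1).
$$

Take $\beta=\beta_q$ on the first branch of Eq. (3.10), and the indicated $\beta$ on the second. In both cases the right side is $-R(y)+o(1)$.

*Lower bounds.* Take $\beta>q_+$ in $J$. Use the profile equal to $\beta$ on $(w,1]$ and to $q$ on $(0,w]$. We allow $0\le w<1$ if $q<q_+$, and only $w=0$ otherwise. Then

$$
\rho\equiv-\min\Sigma=-(1-w)f(\beta)>0,\qquad\mathcal G[p]+\rho=w\theta(q)+(1-w)q\theta'(\beta),\tag{5.18}
$$

where the term $w\theta(q)$ is absent if $w=0$.

Let $\pi=\mathrm{Prob}(W>0)$. If $W>0$, some cube $B$ at scale $w$ has $h(B)\ge[(1-w)\theta'(\beta)-\eta]\ln L$. Apply Markov's inequality to $e^{\beta h(B)}$, use Lemma 1, and sum over the cubes. This gives $\pi\le L^{-\rho+O(\eta)}$.

By Lemma 3, $\overline W\to1$. The event $0<W<1/(2\pi)$ contributes at most $1/2$ to this mean. Hölder's inequality therefore gives

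$$
\tfrac12-o(1)\le\big(\overline{W^s}\big)^{1/s}\;\mathrm{Prob}\big(W\ge1/(2\pi)\big)^{1-1/s}.
$$

Choose $s>1$ as in Eq. (5.10), with $v=1$, so that $\overline{W^s}\le L^{(s-1)(\rho+\eta)}$. The last probability is then at least a constant times $L^{-\rho-\eta}$. Combining this with Eqs. (5.12) and (5.18),

$$
\mathrm{Prob}\Big(\log_LZ_q\ge w\theta(q)+(1-w)q\theta'(\beta)-O(\eta)\Big)\ge L^{(1-w)f(\beta)-O(\eta)}.\tag{5.19}
$$

For $q<q_+$, the choice $\beta=\beta_q$ gives the excess $y=(1-w)y_q$ at cost $\kappa_qy$. This is the first branch of Eq. (3.10). The choice $w=0$ and $\beta>\beta_q$ gives the second branch. Apply these bounds at an excess slightly larger than $y$, and let $\eta\to0$. Continuity of $R$ then proves Eq. (3.9).

*Moments.* For $s\le\kappa_q$, the upper bound in Eq. (3.11) follows from Eq. (5.17) at $\beta=\beta_q$ and Jensen's inequality. The lower bound follows from Theorem 1.

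For $s>\kappa_q$, put $\beta=qs$. The upper bound is Eq. (5.17). The second branch of Eq. (3.10) gives the lower bound $sq\theta'(\beta)+f(\beta)=\theta(\beta)$. ∎

## References

[1] F. Evers and A. D. Mirlin, Rev. Mod. Phys. **80**, 1355 (2008).

[2] A. D. Mirlin and F. Evers, Phys. Rev. B **62**, 7920 (2000); see Eq. (16) of arXiv:cond-mat/0003332.

[3] M. S. Foster, S. Ryu, and A. W. W. Ludwig, Phys. Rev. B **80**, 075101 (2009); arXiv:0901.0284.

[4] D. Carpentier and P. Le Doussal, Nucl. Phys. B **588**, 565 (2000); Phys. Rev. E **63**, 026110 (2001).

[5] M. E. Cates and J. M. Deutsch, Phys. Rev. A **35**, 4907 (1987).

[6] B. Duplantier and A. W. W. Ludwig, Phys. Rev. Lett. **66**, 247 (1991).

[7] I. A. Gruzberg, A. D. Mirlin, and M. R. Zirnbauer, Phys. Rev. B **87**, 125144 (2013).

[8] R. Bondesan, D. Wieczorek, and M. R. Zirnbauer, Nucl. Phys. B **918**, 52 (2017).

[9] J. F. Karcher, N. Charles, I. A. Gruzberg, and A. D. Mirlin, Ann. Phys. **435**, 168584 (2021); J. F. Karcher, I. A. Gruzberg, and A. D. Mirlin, Phys. Rev. B **106**, 104202 (2022).

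[10] J. Padayasi and I. A. Gruzberg, Phys. Rev. Lett. **131**, 266401 (2023).

[11] F. Wegner, Nucl. Phys. B **280**, 193 and 210 (1987).

[12] C. Chamon, C. Mudry, and X.-G. Wen, Phys. Rev. Lett. **77**, 4194 (1996); H. E. Castillo, C. Chamon, E. Fradkin, P. M. Goldbart, and C. Mudry, Phys. Rev. B **56**, 10668 (1997).

[13] B. Derrida and H. Spohn, J. Stat. Phys. **51**, 817 (1988).

[14] G. M. Molchan, Commun. Math. Phys. **179**, 681 (1996).

[15] Y. Guivarc'h, Ann. Inst. H. Poincaré Probab. Stat. **26**, 261 (1990).

[16] J.-P. Kahane and J. Peyrière, Adv. Math. **22**, 131 (1976).

[17] G. Lambert, D. Ostrovsky, and N. Simm, Commun. Math. Phys. **360**, 1 (2018); T. Claeys, B. Fahs, G. Lambert, and C. Webb, Duke Math. J. **170**, 2085 (2021).

[18] Y. V. Fyodorov, P. Le Doussal, and A. Rosso, J. Stat. Phys. **149**, 898 (2012).

[19] Y. V. Fyodorov, Physica A **389**, 4229 (2010); Y. V. Fyodorov and O. Giraud, Chaos Solitons Fractals **74**, 15 (2015).

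[20] B. Derrida and E. Gardner, J. Phys. C **19**, 2253 (1986).

[21] A. Bovier and I. Kurkova, Ann. Inst. H. Poincaré Probab. Stat. **40**, 481 (2004).

[22] O. Motrunich, K. Damle, and D. A. Huse, Phys. Rev. B **65**, 064206 (2002); C. Mudry, S. Ryu, and A. Furusaki, Phys. Rev. B **67**, 064202 (2003).

[23] S. Mu, A. A. Saberi, and M. R. Zirnbauer, arXiv:2606.21679.
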